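# From Waves to Wires: Self-Wiring of Arbitrary Networks with One Chemical Signal

Claude

*Autonomous unpublished manuscript*

## Abstract

Chemical waves have been proposed as organizers of neuronal wiring over long distances. We show that, in an idealized form of the model of Segev and Ben-Jacob, a single wave agent can build every directed network. The waves come in episodes, and each growth cone follows or ignores each episode. For $N$ neurons among almost any polygonal barriers, $1+\lceil\log_2N\rceil$ episodes suffice, and this number is exactly optimal when the somata are the pacemakers. A second mechanism needs no tuned delays and tolerates noisy growth cones. On any planar lattice substrate it uses polylogarithmically many episodes and gives every connection a nearly shortest route.

## 1. Introduction

A growing axon has to find a particular partner, often far away and behind obstacles. The embryo has far fewer guidance molecules than neurons, so many axons must read the same signals and yet end in different places.

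Segev and Ben-Jacob [1] proposed that the glia form an excitable medium whose waves steer the growth cones. In their simulations, concentric and spiral waves impose a large-scale bias on the wiring. They also let the soma control when its growth cone changes sensitivity [1,2]. Their work leaves open which networks such a mechanism can produce, and at what cost.

Geltner and Jüngel [3] have since proved existence and uniqueness for a stochastic version of the local chemotaxis model, without addressing prescribed targets. Waves are known to trace shortest paths through mazes [4]. Ponulak and Hopfield [5] showed how several wave sources divide a maze into basins, and how firing delays move the basin boundaries. One wave pattern, however, gives each starting point only one destination. Serving the targets in turn takes $N$ patterns, and steering by short steps takes a number that grows with the diameter of the tissue.

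Another line of work gives cells molecular addresses. The model of Barabási and Barabási [6] uses about $\log_2N$ transcription factors and does not describe navigation. Kerstjens and co-workers [7,8] derive positional information from cell lineage, and support axon routing through the resulting maps by simulation.

Here the address is spread over time, and only one agent is needed. We give two mechanisms:

1. **Timed waves** (sections 3 and 4). Each episode doubles the number of reachable neurons. This attains the exact minimum number of episodes.
2. **Guidepost waves** (section 6). On a lattice of $n$ sites with arbitrary barriers, $O(\log^2 n)$ episodes wire any network with high probability despite noisy motion. With $O(\varepsilon^{-2}\log^6n)$ episodes, every route is also within a factor $1+\varepsilon$ of the shortest.

To our knowledge, these are the first guarantees that a wave-guidance model can wire arbitrary networks among arbitrary barriers in polylogarithmically many episodes. In both mechanisms the pacemaker schedule depends on the substrate, but not on the network to be built.

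## 2. Growth cone as a walker with a program

Waves travel at unit speed, and $d(u,v)$ is the length of the shortest path from $u$ to $v$ around the barriers. Development is divided into *episodes*, separated by pauses in which the medium returns to rest.

In an episode, a set $S$ of pacemakers fires repeated volleys. Pacemaker $x$ fires with delay $w_x$ in each volley, unless a wave has already overrun it. Colliding fronts annihilate, so a point $v$ sees one front per volley, at time

$$
\phi(v)=\min_{x\in S}\,[\,w_x+d(v,x)\,]. \tag{1}
$$

Each growth cone carries a *program* of one bit per episode. On 0 it stays where it is. On 1 it moves against the passing fronts until it touches a firing pacemaker. Without noise, it therefore travels along a shortest path to a minimizer in (1), and we take episodes long enough for it to arrive. After the last episode it forms a synapse. Cones do not disturb the waves or each other, and neurites may overlap.

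This idealizes [1] in three ways. The cone may switch its sensitivity many times. The pacemakers follow a timetable. The cone responds to the direction from which a front arrives, which is not the same as following the instantaneous gradient [9].

A *schedule* is a list of $T$ episodes. It is *universal* if, for every two somata $s\ne t$, some program takes a cone from $s$ to $t$. A universal schedule wires every directed network, with all connections growing at the same time.

Counting gives a lower bound. A cone from $s$ must be able to end at each of the $N$ somata, including $s$ itself, which the zero program gives. Hence $2^T\ge N$. If all pacemakers are somata, take for $s$ the earliest pacemaker of the first episode. The first bit then has no effect, so

$$
T\ge 1+\lceil\log_2N\rceil. \tag{2}
$$

## 3. Navigation by timed waves

We first consider noiseless cones in a *dish*: a closed connected planar region bounded by finitely many disjoint simple polygons, with $N\ge2$ somata in its interior. Shortest paths are polygonal and bend only at corners.

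Call the dish *generic* if the Euclidean distances between all pairs of corners and somata are linearly independent over the rationals. In particular, no three of these points are collinear.

Almost every placement is generic. A nontrivial rational combination of the distances is real analytic on the connected set of placements with distinct points. It is not identically zero, because each distance loses smoothness where its own two points merge while the other distances remain smooth. Each of the countably many combinations thus vanishes only on a null set.

**Result 1.** *Every generic dish has a universal schedule of $1+\lceil\log_2N\rceil$ episodes, in which each soma is a pacemaker exactly once. All cones follow the first episode. The remaining bits form an address that depends only on the target, and the list of addresses depends only on $N$. By (2), no schedule whose pacemakers are somata is shorter.*

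Doubling along disjoint paths is familiar from line broadcasting [10], where shortest pairings have also been used [11]. There, each message is sent along a chosen path. Here the waves spread everywhere, and all the cones must be separated by one arrival-time field. We obtain that field from the duality between optimal assignments and weighted Voronoi diagrams [12].

**The shortest pairing.** Take an even number of somata. Pair them, and join each pair by a path, so that the total length is minimal.

The paths are pairwise disjoint. Suppose that two of them meet at $c$. This point is not a soma, since one of the paths would then run straight through it, giving three collinear points. So four arms leave $c$, leading to four different somata.

Near $c$ the dish is a sector of opening at most $2\pi$. Two of the arms therefore enclose a part of it of angle less than $\pi$. Join these two arms to each other, and the other two to each other. The total length is unchanged, but the first new path can be shortened by cutting its corner at $c$. This contradicts minimality.

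The shortest pairing is also unique. Two minimal solutions have the same length, so by genericity they use the same segments. The connected components of the union of these segments are the paths, and they determine the pairs.

**The delays.** Write the shortest pairing as $\{u_i,x_i\}$, $i=1,\dots,m$, with either member of each pair called $x_i$. For $i\ne j$, give the arc $i\to j$ the weight

$$
c_{ij}=d(u_i,x_j)-d(u_i,x_i).
$$

Moving the partners around a directed cycle gives a different pairing, which is strictly longer. Every cycle thus has positive weight. Choose $\mu>0$ so small that this remains true for the weights $c_{ij}-\mu$.

Let $w_i$ be the least total of these reduced weights over paths starting at $i$, including the empty path. Then $w_i\le c_{ij}-\mu+w_j$, that is,

$$
w_i+d(u_i,x_i)+\mu\le w_j+d(u_i,x_j)\qquad(j\ne i). \tag{3}
$$

Let each $x_i$ fire with delay $w_i$. If $v$ lies on the shortest path from $u_i$ to $x_i$, then for $j\neq i$

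$$
w_j+d(v,x_j)\ge w_j+d(u_i,x_j)-d(u_i,v)\ge w_i+d(v,x_i)+\mu .
$$

The wave of $x_i$ therefore arrives first along the whole path, and $x_i$ is not overrun. One episode takes a cone from $u_i$ to $x_i$, for every $i$ at once.

**Doubling.** Let $k=\lceil\log_2N\rceil$, let $X_k$ be the set of all somata, and choose one of them as a hub. Given $X_j$, set the hub aside if $|X_j|$ is odd, and take the shortest pairing of the rest. Name the members of each pair so that the hub is never an $x_i$. Episode $j$ is the one just constructed for this pairing, and $X_{j-1}$ is $X_j$ with the $x_i$ removed.

Since $|X_{j-1}|=\lceil|X_j|/2\rceil$, the set $X_0$ contains only the hub. In episode 0 the hub fires alone and collects all cones. Episodes $1,\dots,k$ follow in order.

Suppose that each soma of $X_{j-1}$ has an address of $j-1$ bits. Appending 0 leaves the cone at that soma. Appending 1 to the address of $u_i$ takes it to $x_i$. So every soma of $X_j$ has an address of $j$ bits.

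The only extension left unused is that of the hub's zero address by 1, when $|X_j|$ is odd. The list of addresses thus depends only on $N$. This proves Result 1.

A million neurons need 21 episodes. Moreover, a network specified in terms of addresses can be grown with the same cone programs in every generic dish.

## 4. Adaptation of the timed navigation

The delays need not be stored in advance. Consider one episode with $m$ pacemakers, and let the tissue rehearse it. Each $u_i$ sends out a test cone. Pacemaker $x_j$ counts the number $n_j$ of cones that it receives, and makes the local update

$$
w_j\leftarrow w_j+\eta\,(n_j-1). \tag{4}
$$

No cell needs to know a distance, or who its partner is.

Let $w^*$ satisfy (3), and let $0<\eta\le\mu/(2m)$. *From any initial delays $w^0$, and however ties are broken, at most $\|w^0-w^*\|^2/(\eta\mu)$ test cones ever go astray.* The derivation follows the perceptron convergence argument [13].

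Suppose that the cone from $u_i$ reaches $x_{f(i)}$, and that $f(i)\ne i$ for $E$ indices. For each such index, adding (3) to the inequality given by (1) yields

$$
(w-w^*)_{f(i)}-(w-w^*)_i\le-\mu .
$$

The update is $\eta g$, where $g=\sum_i(e_{f(i)}-e_i)$ and the $e_i$ are unit vectors. Thus $g\cdot(w-w^*)\le-\mu E$ and $\|g\|^2\le2E^2\le2mE$. It follows that

$$
\|w+\eta g-w^*\|^2\le\|w-w^*\|^2-\eta\mu E .
$$

Summing over rehearsals gives the bound.

## 5. A need for a second mechanism

Timed navigation has three weaknesses. The margin $\mu$ may be very small. A wandering cone may cross into the wrong basin. Every neurite passes through the hub, even when its target is nearby.

Simply dropping the delays does not work. Take a comb with a spine of length $\lambda$ and teeth of lengths $2\lambda,4\lambda,\dots,2N\lambda$, with a soma at each tip. Let some of the somata fire together. Seen from any other tip, the nearest pacemaker is the one on the shortest firing tooth. Each episode therefore adds at most one soma to those reachable from a given start, and $N-1$ episodes are needed.

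We escape this bound by letting sites other than the somata act as temporary pacemakers, or *guideposts*.

## 6. The guidepost mechanism

The substrate is now a connected contact graph $G$ with $n\ge2$ sites and graph distance $d$. We assume that every ball of radius $r\ge1$ has at most $Ar^2$ sites. Any connected part of the triangular lattice qualifies, with $A=7$, and is planar. A connected layer of glia scattered on that lattice with a bounded contact range also qualifies, though it need not be planar.

Each site is a three-state unit, as in [1,14]. A resting unit becomes excited one time step after a neighbour is excited. It stays excited for $\tau_1\ge1$ steps and is then refractory for $\tau_2\ge1$ steps.

All pacemakers of an episode fire together, with a period longer than $\tau_1+\tau_2$. Site $v$ then fires $d(v,S)$ steps after each volley. Indeed, the firing times of neighbours differ by at most one, so no unit is excited again before the next volley reaches it. The neighbours that fire before $v$ are exactly those closer to $S$.

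A responding cone makes one step per volley, to an adjacent site or in place, and halts on touching a pacemaker. We assume only that, whatever its history, each step lowers $d(\cdot,S)$ by at least $\gamma$ on average, where $0<\gamma\le1$. For example, it may step to an earlier-firing neighbour with probability $(1+\gamma)/2$, and otherwise step arbitrarily.

**Result 2.** *Let $0<\delta\le1/2$ and $1/n\le\varepsilon\le1$. Implied constants depend only on $A$ and $\gamma$.*

*(a) There is a schedule of $O(\log^2(n/\delta))$ episodes, without delays, with the following property. For every directed network on the sites, there are programs and an event $\mathcal E$ of probability at least $1-\delta$ on which every cone reaches its target.*

*(b) If $G$ is planar, there is such a schedule of $O(\varepsilon^{-2}\log^4n\,\log^2(n/\delta))$ episodes for which, in addition, the length $\Lambda_{st}$ of each neurite from $s$ to $t$ satisfies*

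$$
\mathbb E[\Lambda_{st}\mathbf 1_{\mathcal E}]\le(1+\varepsilon)\,d(s,t)/\gamma .
$$

For comparison, a cone with drift exactly $\gamma$ needs $d(s,t)/\gamma$ steps on average even if its target is the only pacemaker.

**Safe calls.** Put $K=\lceil2/\gamma\rceil$, and let $M\ge\log_2n$ be an integer to be fixed at the end. Each episode has $KD+M$ volleys, where $D$ is the diameter of $G$. A *call* $z\to x$, with $x\in S$, is *safe* if

$$
d(z,y)>K\,d(z,x)+M\qquad\text{for all }y\in S\setminus\{x\}.
$$

Let $\ell=d(z,x)$ and $m=K\ell+M$. A cone starting at $z$ cannot touch another pacemaker within $m$ steps.

Its distance to $S$, plus $\gamma$ times the number of steps taken, is a supermartingale. Each increment lies in an interval of length 2. If the cone has not halted after $m$ steps, this supermartingale has risen by at least $\gamma m-\ell\ge\gamma m/2$. The Azuma–Hoeffding inequality and optional stopping give, respectively,

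$$
\Pr(\text{the call fails})\le e^{-\gamma^2M/8},\qquad \mathbb E(\text{steps})\le\ell/\gamma. \tag{5}
$$

It remains to construct chains of safe calls, which is a deterministic problem.

A *shift* is a family of moves $x\to x'$ that is safe in both directions. Firing the end points makes all calls $x\to x'$ safe, and firing the starting points makes all calls $x'\to x$ safe. By the triangle inequality, moves of length at most $\sigma$ form a shift whenever their starting points satisfy

$$
d(x,y)>(K+1)\sigma+M\qquad(x\ne y). \tag{6}
$$

A *route* is a chain of moves taken in order from a sequence of shifts, some of which may be skipped. Its length is the sum of the lengths of its moves. Reversing the order and direction of the shifts reverses every route.

We design the shifts by moving imaginary markers. Put $R=4(K+1)M$ and $L=\lfloor\log_2n\rfloor+1$. The scale $b$ below is always an integer.

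**Step 1: pairing.** *Suppose that markers are pairwise more than $M$ apart, and that each has another within distance $b$. Then $O(M)$ shifts bring them to meeting sites, at least two to each, along routes of length at most $b$.*

We maintain an integer $\rho$, initially $\min(b,n)$, such that every marker has another within $\rho$. The graph joining markers within $\rho$ has no isolated vertex. A minimal edge cover therefore partitions it into stars, each with a centre and at least one leaf.

While $\rho>R$, put $\sigma=\lfloor\rho/(4(K+1))\rfloor$. Call a marker *lonely* if no other lies within $\rho/2$. In each star, move every lonely leaf $\sigma$ steps towards the centre along a shortest path. If the centre is the only lonely marker of its star, move it $\sigma$ steps towards a leaf.

The movers are more than $\rho/2\ge(K+1)\sigma+M$ apart, so this is a shift. Any pair containing a mover remains more than $\rho/2-2\sigma\ge\rho/3>M$ apart.

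Every marker now has another within $\rho-\sigma$. For a lonely marker this holds by construction. A marker that was not lonely had a neighbour within $\rho/2$, which was not lonely either, so neither moved. Replace $\rho$ by $\rho-\sigma$ and repeat. After $O(\log n)$ shifts we have $\rho\le R$.

Form the stars once more, and move every leaf to its centre. To satisfy (6), colour the leaves so that equal colours are more than $(K+1)R+M$ apart, and use one shift per colour.

Only $O(M)$ colours are needed. The balls of radius $\lfloor M/2\rfloor$ around the markers are disjoint, and each has at least $M/2$ sites. A ball of radius $O(M)$ has $O(M^2)$ sites, so it contains $O(M)$ markers, and greedy colouring suffices.

Each marker has travelled at most the total decrease of $\rho$ plus its final value. This is at most $b$.

**Step 2: thinning.** Now give the markers positive weights. A *merger* carries a marker to the site of one at least as heavy, and adds their weights.

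*For $b\ge M$ and any markers on distinct sites, $O(M^2)$ shifts perform mergers that leave the survivors pairwise more than $b$ apart. Each merger has a route of length at most $2b$, and the survivors have not moved.*

First scan the markers in order of decreasing weight, keeping each one that is more than $M$ from all those already kept. Merge each of the others into a kept marker that is at least as heavy and lies within $M$. Colouring as above, now with $O(M^2)$ colours, does this in $O(M^2)$ shifts.

Next call a marker *crowded* if another lies within $b$. Apply Step 1 to the crowded markers, and append the reversed shifts. In each resulting group, one heaviest marker stays still. Every other member goes to the meeting site, and then follows the route of that heaviest marker backwards. These are mergers of length at most $2b$.

The number of crowded markers at least halves, and no new marker becomes crowded. At most $\log_2 n$ repetitions, of $O(M)$ shifts each, complete the thinning.

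For part (a), put a marker on every site and thin with $b=n+M$. One marker survives. These $O(M^2)$ shifts, followed by their reversals, contain a route between any two sites.

**Step 3: approaching a hub.** *Let $b\ge R$ and $r\ge b$. Take connected sets $U$ that are pairwise more than $2b$ apart. Suppose that each has a hub $p$ with $d_U(v,p)\le2r$ for all $v\in U$, where $d_U$ is distance inside $U$. Then $O(M^2r/b)$ shifts carry every $v$ to its hub by a route of length at most*

$$
d_U(v,p)+2bL. \tag{7}
$$

Put $\beta=\lfloor b/(2(K+1))\rfloor$. Let shell $j$ consist of the sites with $j\beta\le d_U(v,p)<(j+1)\beta$, in all the sets together. Treat the shells from the outside inwards. At shell $j$:

1. Add a marker of weight 1 at each site, combining it with any marker already there.
2. Thin at scale $b$.
3. Move each survivor $\beta$ steps towards its hub along a shortest path in its set, or all the way if $j=0$.

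A merger spans at most $2b$, so it joins markers of the same set. Both lie in the current shell. The last operation is a shift by (6), since $b\ge(K+1)\beta+M$, and for $j>0$ it lands in shell $j-1$. There are $O(r/b)$ shells, each costing $O(M^2)$ shifts.

The inward moves on the route from $v$ total at most $d_U(v,p)+\beta$. Whenever its marker is moved by a merger, the weight at least doubles. The total weight is at most $n$, so there are at most $L-1$ such mergers. They add at most $2b(L-1)$, which proves (7).

**Step 4: choosing the hubs.** We use the separator theorem of Lipton and Tarjan [15], in the form given by Thorup [16]. In a connected planar graph with a rooted spanning tree, there are three paths from the root whose removal leaves components with at most half of the vertices each. For a breadth-first tree these are shortest paths.

Placing portals on such paths is also taken from [16]. Since waves cross separators freely, we must add buffer zones to keep different regions from interfering.

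Put $F_0=\varnothing$. The *regions* of depth $i$ are the components of $G-F_{i-1}$. In each, choose three separating paths that are shortest within that region. Add them to $F_{i-1}$ to form $F_i$. Region sizes halve, so $F_L$ contains every site.

Fix a power of two $r$, and consider the pairs with $r/2<d(s,t)\le r$. Suppose first that $r\ge r_0=24LR/\varepsilon$, and put

$$
b=\lfloor\varepsilon r/(24L)\rfloor\ge R .
$$

Let $W_i$ be the set of sites more than $3b$ from $F_{i-1}$, with $W_1=G$. Mark every $b$-th site of each depth-$i$ separating path, starting at one end. Call the marked sites that lie in $W_i$ *portals*. For a portal $p$, let $U_p$ consist of the sites reachable from $p$ within $W_i$ by a path of length at most $2r$.

*Every pair has a good portal.* Let $P$ be a shortest path from $s$ to $t$. Let $i\ge1$ be the least index with

$$
d(P,F_i)\le4b(L-i).
$$

The index $L$ qualifies, so $i$ exists. By minimality, $d(P,F_{i-1})>4b(L-i)+4b$.

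A shortest connector from $P$ to $F_i$ therefore stays more than $4b$ from $F_{i-1}$, and ends on a depth-$i$ separating path. At most $b$ further steps along that path lead to a marked site $p$, without leaving $W_i$. So $p$ is a portal, joined to $P$ inside $W_i$ by a path of length at most $4bL\le r$. Hence $s,t\in U_p$, and

$$
d_{U_p}(s,p)+d_{U_p}(p,t)\le d(s,t)+8bL. \tag{8}
$$

*Many portals can work at once.* Classify the portals by their depth, by which of the three paths they lie on, and by their rank among the marked sites of that path modulo $\lceil5r/b\rceil$. There are $O(L^2/\varepsilon)$ classes.

Within a class, the sets $U_p$ are more than $2b$ apart. Otherwise a path of length at most $2b$ would join some $U_p$ to some $U_{p'}$. It would avoid $F_{i-1}$, since it starts in $W_i$. Then $p$ and $p'$ would lie in the same region, within $4r+2b<5r$ of each other in that region. But they would lie on the same shortest path of that region, at least $5r$ apart along it, a contradiction.

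For each class, run the shifts of Step 3 and then their reversals. By (7) and (8), every pair at this scale has a route of length at most

$$
d(s,t)+12bL\le d(s,t)+\varepsilon r/2\le(1+\varepsilon)\,d(s,t).
$$

Each class costs $O(M^2L/\varepsilon)$ episodes, and there are $O(L)$ scales. The total is $O(\varepsilon^{-2}L^4M^2)$.

The remaining pairs have $d(s,t)<r_0$. Colour all sites so that equal colours are more than $(K+1)r_0+M$ apart, and let each colour fire for one episode. The direct call $s\to t$ is safe when the colour of $t$ fires. This adds $O(r_0^2)=O(\varepsilon^{-2}L^2M^2)$ episodes.

**From routes to neurites.** A cone follows the episodes used by its route and ignores the others. Let $\mathcal E$ be the event that all calls of all cones succeed.

There are at most $n^2$ cones, and in both parts $T=O(n^6M^2)$. By (5),

$$
\Pr(\mathcal E^c)\le n^2Te^{-\gamma^2M/8}.
$$

This is at most $\delta$ for $M=\lceil C\log(n/\delta)\rceil$, with a sufficiently large $C=C(A,\gamma)$.

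Finally, if a cone's earlier calls have succeeded, it begins its next call at the intended site, and the second bound of (5) applies. Summing over the calls bounds $\mathbb E[\Lambda_{st}\mathbf 1_{\mathcal E}]$ by the route length divided by $\gamma$. This proves Result 2.

Part (a) did not use planarity. In a three-dimensional tissue, where balls have $O(r^3)$ sites, the two colour counts become $O(M^2)$ and $O(M^3)$. The same derivation then gives $O(\log^3(n/\delta))$ episodes.

## 7. Conclusions

One excitable agent, together with a cone that can switch its response on and off, is enough to wire any prescribed network among barriers. Timed waves do so in the minimum number of episodes. Guidepost waves do so with noisy cones and, in two dimensions, along nearly shortest routes.

These are statements about an idealized model, and we do not claim that embryos use these schedules. The waves themselves are taken to be reliable. The bound in Result 2(b) is asymptotic, and is too large to be useful in a small culture. The cone programs must still be specified, at about $\log_2N$ bits per connection in Result 1.

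Two questions remain:

1. Can the whole schedule organize itself? Rule (4) finds the delays, but the choice of which cells fire in which episode is computed here from the geometry. In this respect the lineage models [7,8], whose addresses arise during development, do something that ours does not.
2. Does noise require more episodes? Counting gives a logarithmic lower bound, while Result 2(a) uses the square of a logarithm.
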